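# Density of the interpretability degrees and the infimum of the essentially hereditarily undecidable theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Visser proved that no essentially hereditarily undecidable theory is minimal under interpretability. We strengthen this to a density theorem. If a c.e. theory $W$ without finite models lies strictly below a c.e. theory $U$, then every countable partial order embeds between them, by theories that are essentially hereditarily undecidable whenever $U$ is. This also answers a question of Kurahashi and Visser. We further show that the infimum of the essentially hereditarily undecidable theories is the theory of an infinite set, and that none of them is minimal under lax interpretability.

## 1. Introduction

Theories are computably enumerable (c.e.) and have finite signature. We write $V\rhd U$ if $V$ interprets $U$. We write $W<U$ if $U\rhd W$ and $W\not\rhd U$. Let $\mathsf{INF}$ be the theory of an infinite pure set. A consistent theory is

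- *essentially undecidable* (EU) if it has no consistent decidable extension;
- *essentially hereditarily undecidable* (EHU) if no decidable theory in its language is consistent with it;
- *recursively inseparable* (RI), or *effectively inseparable* (EI), if its sets of provable and refutable sentences form a pair of that kind.

### Previous results

Murwanashyaka, Pakhomov and Visser [MPV] proved that there is no interpretability-minimal EU theory. Cheng proved the same for EI theories [C1]. He also gave general non-minimality criteria and infinite antichains of EU theories below Robinson's theory $\mathsf R$ [C2]. Visser [V, §7] proved that there is no minimal EHU theory. In its sharper form, his theorem says that for every EU theory $U$ one can effectively find an EHU and EI theory that does not interpret $U$.

Density of the interpretability degrees was known for extensions of Peano arithmetic (Švejdar [Šv], Lindström [L]) and for finitely axiomatized theories (Friedman [F]). Kurahashi and Visser [KV, §8] obtain density for *local* interpretability. They deduce that there is a theory between $W<U$ when $U$ is finitely axiomatized, or when $W$ interprets every theory that it locally interprets. They observe that nothing lies between the theories with finite models and $\mathsf{INF}$, and they raise the question whether density holds for all theories without finite models.

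### New results

**Theorem A.** *Suppose $W<U$ and $W$ has no finite models. There are theories $U_S$, indexed by the c.e. sets $S\subseteq\omega$, such that*

$$W<U_S<U,\qquad\qquad U_S\rhd U_{S'}\iff S\supseteq S'.$$

*Each $U_S$ has each of the properties EU, EHU, RI, EI that $U$ has.*

**Corollary 1.**

1. *If $U$ is EHU and $W<U$ is arbitrary, then every countable partial order embeds into the EHU degrees strictly between $W$ and $U$. The same holds for EU, RI and EI.*
2. *The interpretability degrees of c.e. theories contain exactly one covering pair: the least degree and the degree of $\mathsf{INF}$.*

Visser's non-minimality theorem is the case of (1) in which $W$ is pure logic and the partial order has one element.

The next theorem replaces the hypothesis "$U$ is EU" in Visser's sharper statement by the weakest possible hypothesis.

**Theorem B.** *Let $W$ be a decidable theory without finite models, and suppose $W\not\rhd U$. From a decision procedure for $W$ and an index of $U$ one can effectively find an EHU and EI theory $V$ with $V\rhd W$ and $V\not\rhd U$.*

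*In particular, a theory is interpretable in all EHU theories if and only if it is interpretable in $\mathsf{INF}$.*

Following [V], $V$ *tolerates* $U$ if some consistent extension of $V$ in the same language interprets $U$. It *laxly interprets* $U$ if all its consistent c.e. extensions tolerate $U$. Visser introduced lax interpretability as a reducibility suited to EHU theories. Non-minimality holds for it too.

**Theorem C.** *For every EU theory $U$ one can effectively find a finitely axiomatized, EHU and EI theory that does not tolerate $U$. Consequently, no EHU theory is minimal under lax interpretability.*

The main new argument is in §4. Theorems A and B do not use Peretyat'kin's finite axiomatization theorem, on which both of Visser's proofs rest. Theorem C does.

## 2. Conventions

We use the notion of interpretation of [V] and [MPV]. Translations may be multi-dimensional, relativized and piecewise. They may translate equality as a congruence, and may have parameters ranging over a definable parameter domain. Our proofs also work if parameters are forbidden. We make no claim about one-dimensional interpretability.

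Function symbols are treated as their graphs. Finitely many sorts are coded by unary predicates, and the axioms saying that the sorts are nonempty and partition the universe are left tacit.

For a translation $\tau$ and a sentence $\varphi$, let $\varphi^\tau$ be the sentence

> the parameter domain is nonempty, and for every parameter in it, $\tau$ defines a structure satisfying $\varphi$.

This operation preserves conjunction and entailment, and $\bot^\tau$ is contradictory. Put $U^\tau=\{\varphi^\tau:U\vdash\varphi\}$. Then $\tau$ interprets $U$ in $V$ iff $V\vdash U^\tau$. Also, $V$ tolerates $U$ iff some $V+U^\tau$ is consistent.

Translations can be effectively listed, composed, and combined by finitely many cases given by sentences. We write $\tau;\mu$ for "apply $\tau$, then apply $\mu$ to the result". Thus $(\varphi^\mu)^\tau$ implies $\varphi^{\tau;\mu}$. Using pieces, a theory with a finite model is interpretable in every theory.

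The theory $T\otimes T'$ of pairs $(M,N)$ with $M\models T$ and $N\models T'$ is the supremum of $T$ and $T'$. Their infimum $T\oplus T'$ uses the disjoint union of the signatures and a new propositional letter $P$. Its axioms are $P\to\varphi$ for $\varphi\in T$, and $\neg P\to\psi$ for $\psi\in T'$.

We use two classical facts about $\mathsf R$.

- It is EHU (Cobham; see [V, §4]).
- For disjoint c.e. sets $Y_0,Y_1$ there is a formula $\rho(x)$ with $\mathsf R\vdash\rho(\underline n)$ for $n\in Y_0$ and $\mathsf R\vdash\neg\rho(\underline n)$ for $n\in Y_1$ (see [Sm]).

**Lemma 2.** *Let $U$ and $V$ be consistent, and suppose:*

*(i) every model of $V$ satisfies $U^\tau$ or $\mathsf R^\tau$ for some $\tau$;*

*(ii) there is a computable $f$ such that $U\vdash\varphi$ implies $V\vdash f(\varphi)$, and $U\vdash\neg\varphi$ implies $V\vdash\neg f(\varphi)$.*

*Then $V$ has each of the properties EU, EHU, RI, EI that $U$ has.*

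*Proof.* Both kinds of inseparability pass upward along many-one reductions of disjoint pairs. So (ii) handles RI and EI.

Let $D$ be a decidable theory consistent with $V$. Take $M\models V+D$. By (i), $M\models T^\tau$ for some $\tau$ and some $T\in\{U,\mathsf R\}$. The set

$$D_\tau=\{\varphi: D\vdash\top^\tau\to\varphi^\tau\}$$

is decidable and deductively closed. Any structure defined by $\tau$ in $M$ satisfies $T+D_\tau$. Hence $T$ is not EHU, and so $T=U$. Thus if $V$ is not EHU, neither is $U$.

If $V$ is not EU, we can take $D$ to be a complete decidable extension of $V$ [TMR]. Then $D\vdash U^\tau$, so $D_\tau$ is a consistent decidable extension of $U$. ∎

## 3. Containers

The idea of hiding information in the sizes of large finite classes comes from Janiczak's theory, as used in [MPV]. We need a version in which one fixed translation lowers all the sizes by one.

Fix a finite relational signature $L$ and a countably infinite set $B$. A *size function* $c$ assigns a value $c(E,\bar a)\in\{1,2,\dots,\infty\}$ to each $E\in L$ and each tuple $\bar a$ from $B$ of the arity of $E$. Here $\infty$ means countably infinite. We call $c$ *finitary* if its value is $\infty$ with finitely many exceptions.

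The *container* $K(c)$ has the base sort $B$ and, for each $E$, a sort of $E$-*bags* and a sort of $E$-*points*.

- Each $E$-bag *lies over* exactly one tuple $\bar a$. Countably infinitely many $E$-bags lie over each tuple.
- Each $E$-point *belongs to* exactly one $E$-bag. Every $E$-bag over $\bar a$ has $c(E,\bar a)$ points.

The only relations are "lies over" and "belongs to".

**Lemma 3.**

*(a) If $\min(c,r)=\min(c',r)$, then $K(c)$ and $K(c')$ satisfy the same sentences of quantifier rank at most $r$. This remains true if the same structure is added to both on new sorts.*

*(b) There is a parameter-free translation $\sigma$ that defines a copy of $K(c-1)$ in $K(c)$ whenever $c\ge2$ everywhere. Here $\infty-1=\infty$.*

*(c) From the list of exceptions of a finitary $c$, one can compute a parameter-free translation that defines a copy of $K(c)$ in every countably infinite set.*

*Proof.* (a) In the $r$-round Ehrenfeucht–Fraïssé game, Duplicator copies every move that is not a point. She answers a new point by a new point of the same bag, and a repeated point by its earlier partner. This is possible because the two sizes of any bag are equal or are both at least $r$.

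(b) Keep the base. The new $E$-bags are the old $E$-points $x$, and $x$ lies over the same tuple as its old bag. The new $E$-points are the pairs $(x,y)$ of distinct points in the same old $E$-bag, and $(x,y)$ belongs to $x$. Over each tuple there are again countably infinitely many bags, and their size has dropped by one.

(c) Let $D$ be the given set, and let $F$ be the finite set of base elements occurring in exceptions. Use $F\sqcup D$ as the base, with one piece for each element of $F$. The $E$-bags over $\bar a$ are the tuples $(\bar a,x)$ with $x\in D$. If $c(E,\bar a)=\infty$, the points of this bag are the $(\bar a,x,y)$ with $y\in D$. Otherwise they are the $(\bar a,x,i)$ with $i<c(E,\bar a)$. Finitely many pieces suffice. ∎

## 4. Density: the main case

Theorem A will follow from this proposition.

**Proposition 4.** *Suppose $W<U$ and $W$ has no finite models. There are theories $V_S$ in a common signature, indexed by the c.e. sets $S$, such that:*

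1. *$U\rhd V_S\rhd W$;*
2. *$S\subseteq S'$ implies $V_S\subseteq V_{S'}$;*
3. *$V_{\omega\setminus\{i\}}\not\rhd V_{\{i\}}$ for every $i$;*
4. *if $U$ is consistent and $S\ne\emptyset$, then $U$ and $V_S$ satisfy (i) and (ii) of Lemma 2.*

In this section we prove it under the assumption

$$W\otimes U_0\not\rhd U\quad\text{for every finite set }U_0\text{ of theorems of }U.\tag{H}$$

This includes every case in which $W$ locally interprets $U$. The failure of (H) is treated in §5.

### 4.1 Hiding a model of $U$

By (H), $U$ is consistent. It has no finite models, since it interprets $W$. Fix a countably infinite $\mathfrak A\models U$.

Let $L$ be the signature of $U$ together with an extra unary symbol, true of every element of $\mathfrak A$. For $1\le n\le\infty$ put $K_n=K(c_n)$, where the base is the universe of $\mathfrak A$ and

$$c_n(E,\bar a)=\begin{cases}n&\text{if }\mathfrak A\models E(\bar a),\\ \infty&\text{otherwise.}\end{cases}$$

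Let $\mathrm{Open}$ be the sentence "some bag has exactly one point". Let $\delta$ be the translation whose domain is the base and which reads $E(\bar a)$ as "some $E$-bag over $\bar a$ has exactly one point". Then:

- $K_n\models\mathrm{Open}$ iff $n=1$;
- $\delta$ defines $\mathfrak A$ in $K_1$;
- $\sigma$ defines a copy of $K_n$ in $K_{n+1}$;
- $K_\infty$ is definable in every countably infinite set.

### 4.2 The theories

Let $\mathcal L$ be the signature of quadruples $(M,N,C,K)$. Here $M$ has the signature of $W$, $N$ has the signature of $U$, $C$ is a nonempty pure set, and $K$ has the signature of containers for $L$.

Let $t_j$ say that $|C|=j+1$, and let $t_{>j}$ say that $|C|>j+1$. Let $\nu$ be the translation that selects $N$. We apply $\mathrm{Open}$ and $\delta$ to the component $K$. We extend $\sigma$ to quadruples by leaving $M,N,C$ unchanged.

Effectively list all pairs $(i_j,\tau_j)$, $j\in\omega$, consisting of a number and a translation of $\mathcal L$ into itself. By recursion on $j$, define three translations of the language of $U$ into $\mathcal L$:

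$$\begin{aligned}
\mu_j&:\ \text{if }t_k\text{ holds for some }k<j,\text{ use }\kappa_k;\text{ otherwise use }\nu.\\
\lambda_j&:=\ \tau_j;\mu_j.\\
\kappa_j&:\ \text{if Open holds, use }\delta;\text{ otherwise use }(\sigma;\lambda_j).
\end{aligned}$$

We shall enumerate a theory $V$ in finite stages, and put

$$V_S=V+\{\neg t_j:i_j\in S\}.$$

Let $v_{i,s}$ be the conjunction of the axioms of $V$ enumerated by stage $s$ and the sentences $\neg t_k$ with $k\le s$ and $i_k=i$. For fixed $i$, these sentences increase in strength and axiomatize $V_{\{i\}}$.

Let $u_0,u_1,\dots$ effectively enumerate the theorems of $U$. The axioms of $V$ are the following, for all $j$ and $s$.

- **(A1)** The axioms of $W$, on the component $M$.
- **(A2)** $t_j\to\varphi^{\kappa_j}$, for every theorem $\varphi$ of $U$.
- **(A3)** $t_{>j}\to\varphi^\nu$, for every theorem $\varphi$ of $U$ with Gödel number at most $j$.
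- **(A4)** $t_{>j}\to u_s^\nu$, provided that $V_{\omega\setminus\{i_j\}}\vdash (v_{i_j,s})^{\tau_j}$.

Clause (A4) is not circular. At stage $r$ we perform $r$ steps of the enumeration of (A1)–(A3). For $j,s<r$ we also add the axiom in (A4) if the required proof exists with code below $r$, using only axioms of $V$ from earlier stages and sentences $\neg t_k$ with $i_k\neq i_j$. Proofs are finite, so the resulting c.e. theory has exactly the stated axioms.

Clause (A4) is a form of Sacks's coding strategy [Sa]; compare its use for Medvedev degrees in [CH]. The definition of $\kappa_j$ is the new ingredient. It forces an interpretation that works on $K_n$ to work on $K_{n+1}$ as well.

### 4.3 Proof of (3)

Call $j$ *bad* if $\tau_j$ interprets $V_{\{i_j\}}$ in $V_{\omega\setminus\{i_j\}}$. We must show that no $j$ is bad.

If $j$ is bad, the proviso in (A4) holds for all $s$. If $j$ is not bad, it holds for only finitely many $s$. Indeed, some theorem of $V_{\{i_j\}}$ then has an unprovable translation, and that theorem follows from $v_{i_j,s}$ for all large $s$.

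Suppose $j$ is the least bad number, and put $i=i_j$.

**Step 1: $\lambda_j$ interprets $U$ in $V_{\omega\setminus\{i\}}$.** In a model of $V_{\{i\}}$ the sentence $t_j$ is false. If $t_k$ holds with $k<j$, the model satisfies $U^{\kappa_k}$ by (A2). Otherwise $t_{>j}$ holds, and the model satisfies $U^\nu$ by (A4), because $j$ is bad. So $\mu_j$ interprets $U$ in $V_{\{i\}}$. Composing with $\tau_j$ proves the claim.

**Step 2: a family of structures.** Let $U_0$ be the set of theorems of $U$ that occur in axioms (A3) or (A4) with antecedent $t_{>k}$ for some $k<j$. This set is finite, because no $k<j$ is bad.

Take any countable $(M,N)\models W\otimes U_0$ and a set $C$ of size $j+1$. Put

$$\mathfrak M_n=(M,N,C,K_n)\qquad(1\le n\le\infty).$$

Each $\mathfrak M_n$ satisfies (A1). It satisfies the axioms (A3) and (A4) with antecedent $t_{>k}$: for $k<j$ because $N\models U_0$, and for $k\ge j$ because the antecedent is false. It satisfies $\neg t_k$ for all $k\ne j$.

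Since $i_j=i$, the only axioms of $V_{\omega\setminus\{i\}}$ that might fail in $\mathfrak M_n$ are therefore those of (A2) with antecedent $t_j$. With Step 1, this gives

$$\mathfrak M_n\models U^{\kappa_j}\ \Longrightarrow\ \mathfrak M_n\models V_{\omega\setminus\{i\}}\ \Longrightarrow\ \mathfrak M_n\models U^{\lambda_j}.\tag{$*$}$$

**Step 3: $\mathfrak M_n\models U^{\lambda_j}$ for every finite $n\geq 1$.** In $\mathfrak M_1$ the sentence Open holds and $\delta$ defines $\mathfrak A$. So $\mathfrak M_1\models U^{\kappa_j}$, and $(*)$ applies.

Suppose $\mathfrak M_n\models U^{\lambda_j}$. In $\mathfrak M_{n+1}$ the sentence Open fails, so $\kappa_j$ acts as $\sigma;\lambda_j$. Moreover $\sigma$ defines a copy of $\mathfrak M_n$ there. Hence $\mathfrak M_{n+1}\models U^{\kappa_j}$, and $(*)$ applies again.

**Step 4: the limit.** Let $U\vdash\varphi$, and choose a finite $n\geq1$ that is at least the quantifier rank of $\varphi^{\lambda_j}$. By Lemma 3(a), $\mathfrak M_n$ and $\mathfrak M_\infty$ agree on $\varphi^{\lambda_j}$. Thus $\mathfrak M_\infty\models U^{\lambda_j}$.

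The structure $M$ is countably infinite and $C$ has a fixed finite size. By Lemma 3(c), a single translation $\eta$, independent of $(M,N)$, defines a copy of $\mathfrak M_\infty$ in $(M,N)$. So every countable model of $W\otimes U_0$ satisfies $U^{\eta;\lambda_j}$. By the Löwenheim–Skolem and completeness theorems, $W\otimes U_0\rhd U$. This contradicts (H), and (3) is proved.

### 4.4 Proof of (1), (2) and (4)

Property (2) is immediate, and $V_S\rhd W$ follows from (A1).

To interpret $V_S$ in $U$, let $M$ be given by an interpretation of $W$. Let $N$ be the ambient model, let $C$ be its universe, and let $K$ be any fixed finite structure of the container signature. Since $C$ is infinite, every $t_j$ is false. Since also $N\models U$, all axioms of $V_S$ hold. This proves (1).

A model of $V$ in which $t_j$ holds satisfies $U^{\kappa_j}$. A model in which $C$ is infinite satisfies $U^\nu$, by (A3). This gives (i).

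For (ii), let $m$ be the larger of the Gödel numbers of $\varphi$ and $\neg\varphi$, and put $f(\varphi)=\varphi^{\mu_{m+1}}$. If $\psi\in\{\varphi,\neg\varphi\}$ is a theorem of $U$, then (A2) and (A3) give $V\vdash\psi^{\mu_{m+1}}$. Finally, $(\neg\varphi)^{\mu_{m+1}}$ implies $\neg f(\varphi)$. This proves Proposition 4 under (H). ∎

## 5. Density: the remaining case

Suppose (H) fails. Then $W\otimes\alpha\rhd U$ for a single theorem $\alpha$ of $U$, and consequently $W\not\rhd\alpha$. Here we use a variant of the known fixed-point arguments for finitely axiomatized theories [F, KV]; see also [AS].

**Lemma 5.** *From a program $e$ one can compute an arithmetical sentence $\xi(e)$ with these properties. If $e$ outputs $0$, then $\xi(e)$ has a finite model. If $e$ outputs $1$, then $\xi(e)$ is inconsistent. If $e$ diverges, then $\xi(e)\vdash\mathsf R$.*

*Proof.* We use the finitely axiomatized theory $\mathsf{TN}$ and the pure $\Delta_0$ formulas of [V, §2.2]. The finite models of $\mathsf{TN}$ are the segments $\{0,\dots,m\}$ with operations cut off at $m$. Its infinite models begin with a copy of $\mathbb N$ and satisfy $\mathsf R$. Pure $\Delta_0$ formulas have variables as quantifier bounds and contain no nested terms. In any model of $\mathsf{TN}$ they therefore have their standard meaning at standard non-maximal elements.

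For $b=0,1$, compute a pure $\Delta_0$ formula $h_b(x)$ that has a witness in $\mathbb N$ iff $e$ outputs $b$. Put

$$\xi(e)=\bigwedge\mathsf{TN}\ \wedge\ \exists x\exists y\,(x<y\wedge h_0(x))\ \wedge\ \neg\exists x\exists y\,(x<y\wedge h_1(x)).$$

If $e$ outputs $0$, a sufficiently long finite segment is a model. Otherwise the second conjunct excludes finite models, so $\xi(e)\vdash\mathsf R$. If $e$ outputs $1$, the third conjunct excludes infinite models as well. ∎

Take a signature with a constant $o$, a unary function $g$, and copies of a domain predicate and of the arithmetical relations, each with one extra argument. Filling that argument with $g^k(o)$ gives a translation $\pi_k$ of the arithmetical language. Given finite structures for finitely many indices $k$, we can place them side by side in one finite structure in which each $\pi_k$ defines the corresponding one.

By the recursion theorem there is a computable sequence of programs $e_k$ behaving as follows, where

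$$X_S=\{\xi(e_k)^{\pi_k}:k\in S\}.$$

All the $e_k$ run the same search for a number $i$, a translation and a proof witnessing

$$W\otimes X_{\omega\setminus\{i\}}\ \rhd\ \alpha\oplus\xi(e_i).\tag{$**$}$$

This is a c.e. condition, because the right side is finitely axiomatized. When the first witness is found, $e_i$ outputs $1$ and every other $e_k$ outputs $0$.

Suppose the search succeeds. The proof found uses a finite part $X'$ of $X_{\omega\setminus\{i\}}$, and $X'$ has a finite model by Lemma 5. Hence $W\rhd W\otimes X'\rhd\alpha\oplus\xi(e_i)$. Since $\xi(e_i)$ is inconsistent, $W\rhd\alpha$, a contradiction.

So $(**)$ fails for every $i$. All the $e_k$ diverge, and each $\xi(e_k)$ proves $\mathsf R$. Put

$$V_S=U\oplus(W\otimes X_S).$$

Properties (1) and (2) are immediate. A failure of (3) would give

$$W\otimes X_{\omega\setminus\{i\}}\rhd V_{\omega\setminus\{i\}}\rhd V_{\{i\}}\rhd\alpha\oplus\xi(e_i),$$

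which is $(**)$.

For (4), take $k\in S$. Then $V_S+P\vdash U$ and $V_S+\neg P\vdash\mathsf R^{\pi_k}$, which gives (i). Let $\rho$ separate, provably in $\mathsf R$, the theorems of $U$ from its refutable sentences. Then (ii) holds with

$$f(\varphi)=(P\wedge\varphi)\vee\big(\neg P\wedge\rho(\ulcorner\varphi\urcorner)^{\pi_k}\big).$$

This completes the proof of Proposition 4. ∎

**Proof of Theorem A.** We first check that $V_S\rhd V_{S'}$ iff $S\supseteq S'$. One direction is (2). For the other, suppose $i\in S'\setminus S$ and $V_S\rhd V_{S'}$. Then $V_{\omega\setminus\{i\}}\supseteq V_S\rhd V_{S'}\supseteq V_{\{i\}}$, contradicting (3).

Put $U_S=V_{\{0\}\cup\{n+2:\,n\in S\}}$. These theories are ordered as required. Each is incomparable with $V_{\{1\}}$. By (1), each therefore lies strictly between $W$ and $U$, and in particular is consistent. Property (4) and Lemma 2 give the last assertion. ∎

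**Proof of Corollary 1.** Every countable partial order embeds into the countable atomless Boolean algebra, which is isomorphic to the algebra of periodic subsets of $\omega$. This gives (1) when $W$ has no finite model. If $W$ has a finite model and $U$ has one of the four properties, then $W<\mathsf{INF}<U$, and we apply Theorem A to $\mathsf{INF}$ and $U$.

For (2), Theorem A shows that the lower member of a covering pair has a finite model. Such theories form the least degree. Every other theory interprets $\mathsf{INF}$, which is not in the least degree. ∎

## 6. Proof of Theorem B

We use Trakhtenbrot's theorem in the following form (see [BGG]): for one binary relation, no computable set contains all unsatisfiable sentences and no finitely satisfiable sentence. A *graph* means any structure with one binary relation. For a finite graph $F$, let $\chi_F$ be a sentence describing it up to isomorphism.

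The construction follows the pattern of the priority construction of a low simple set.

### Planting graphs

Use containers for one binary relation, with base $\omega$. For $d\ge1$, define a translation $\gamma_d$ as follows. Its domain consists of the base elements $a$ such that some bag over $(a,a)$ has $2d$ or $2d+1$ points. There is an edge from $a$ to $b$ iff some bag over $(a,b)$ has $2d+1$ points.

Start with the size function that is constantly $\infty$. To *plant $F$ at depth $d$*, put a copy of $F$ on unused base elements. Change the size to $2d+1$ on its edges, and to $2d$ on all other pairs of its vertices. If nothing else is planted at depth $d$, then $\gamma_d$ defines $F$. Let $\beta_d$ say that the domain of $\gamma_d$ is nonempty.

The theory $V$ will be in the language of pairs $(M,K)$, where $M$ has the signature of $W$ and $K$ has the container signature. List all c.e. theories $D_j$ in this language, and all translations $\tau_j$ of the language of $U$ into it. Again let $u_0,u_1,\dots$ enumerate the theorems of $U$.

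### Restraints

Let $c$ be finitary. By Lemma 3(c), one translation, computable from $c$, defines $(M,K(c))$ in each countable $M\models W$. Since $W\not\rhd U$, for each $j$ there is a least $k$ such that $u_k^{\tau_j}$ fails in some such $(M,K(c))$. Since $W$ is decidable, we can compute $k$ from $j$ and $c$.

Let $r_j(c)$ be the largest quantifier rank of $u_0^{\tau_j},\dots,u_k^{\tau_j}$. Lemma 3(a) gives:

> **(†)** Suppose $c'$ arises from $c$ by changing values $\infty$ to values at least $r_j(c)$. Then $(M,K(c'))\not\models U^{\tau_j}$ for some $M\models W$. If $c'$ is finitary, then also $r_j(c')=r_j(c)$.

### Construction

Partition the positive integers into uniformly computable infinite sets $I_*,I_0,I_1,\dots$. Fix an effectively inseparable pair $(Y_0,Y_1)$ of c.e. sets.

At the start of stage $s$, finitely many graphs have been planted. For each $n<s$, a base element $a_n$ and a depth $d_n\in I_*$ have been reserved. Reserved elements count as used.

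Let $\mathcal C_s$ consist of the $2^s$ size functions obtained from the current one as follows: choose any set of indices $n<s$, and for each chosen $n$ plant a one-point edgeless graph on $a_n$ at depth $d_n$. Put

$$m_j(s)=\max\{r_i(c):i\le j,\ c\in\mathcal C_s\}.$$

Stage $s$ has two steps.

1. For each $j\le s$ that has not yet acted, search the codes below $s$ for a depth $d\in I_j$ with $2d\ge m_j(s)$, a finite graph $F$, and a certified proof from $D_j$ of $\neg(\chi_F^{\gamma_d})$. If these are found, $j$ *acts*: plant $F$ at depth $d$, and put $\chi_F^{\gamma_d}$ into $V$.
2. Reserve an unused $a_s$ and a new $d_s\in I_*$ with $2d_s\ge m_s(s)$.

The remaining axioms of $V$ are those of $W$ on the component $M$, the sentences $\beta_{d_n}$ for $n\in Y_0$, and the sentences $\neg\beta_{d_n}$ for $n\in Y_1$.

### Verification

Let $c^*$ be the size function containing all planted graphs, together with the one-point graphs for $n\in Y_0$. No depth is used twice, so $(M,K(c^*))\models V$ for every $M\models W$. The theory $W$ is consistent because $W\not\rhd U$. Hence $V$ is consistent. It interprets $W$, and the map $n\mapsto\beta_{d_n}$ shows that it is EI.

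*$V$ does not interpret $U$.* Fix $i$. Each index acts at most once, so there is a stage $s_0\ge i$ from which on no $j<i$ acts. Every depth $d$ used or reserved at a stage $s\ge s_0$ satisfies $2d\ge m_i(s)$.

Thus each member of $\mathcal C_{s+1}$ arises from a member of $\mathcal C_s$ by changing values $\infty$ to values at least $m_i(s)$. Each member of $\mathcal C_s$ has such a successor. By (†), $m_i(s)$ is constant for $s\ge s_0$.

It follows that $c^*$ arises from a member of $\mathcal C_{s_0}$ by changing values $\infty$ to values at least $m_i(s_0)$. By (†), some model $(M,K(c^*))$ of $V$ fails $U^{\tau_i}$.

*$V$ is EHU.* Let $D_j$ be decidable. We have just seen that $m_j(s)$ is bounded in $s$. Choose $d\in I_j$ with $2d\ge m_j(s)$ for all $s$. The set

$$\{\psi:D_j\vdash\neg(\psi^{\gamma_d})\}$$

is computable and contains every unsatisfiable graph sentence. By Trakhtenbrot's theorem it contains a sentence $\psi$ with a finite model $F$. Since $\chi_F\vdash\psi$, we get $D_j\vdash\neg(\chi_F^{\gamma_d})$. So $j$ eventually acts, and its action makes $V+D_j$ inconsistent.

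This proves the first assertion of Theorem B. For the second, an EHU theory has no finite model and so interprets $\mathsf{INF}$. Conversely, if $\mathsf{INF}\not\rhd U$, apply the first assertion with $W=\mathsf{INF}$. ∎

## 7. Proof of Theorem C

We combine the sparse-set argument of [MPV] with the recursion theorem. We use two published results, both quoted in [V, §2.3].

- **Janiczak.** There are a decidable theory $\mathsf J$ without finite models and a computable sequence of sentences $\theta_k$, mutually independent over $\mathsf J$, such that every sentence is equivalent over $\mathsf J$ to a Boolean combination of the $\theta_k$.
- **Peretyat'kin** [P, Theorem 7.1.3]. From an index of a consistent c.e. theory $T$ without finite models, one can compute a finitely axiomatized theory $Z$ and a computable isomorphism $\Phi$ from the Lindenbaum algebra of $T$ onto that of $Z$.

We enumerate an extension $T$ of $\mathsf J$. By the recursion theorem, the enumeration may use the theory $Z$ and the map $\Phi$ computed from its own index. Put $b_k=\Phi(\theta_k)$. List the translations $\tau_j$ of the language of $U$ into that of $Z$.

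Set $n_0=0$. Given $n_j$, search for $n>n_j$ and a proof that

$$Z+\{\neg b_k:n_j<k<n\}+U^{\tau_j}$$

is inconsistent. Let $n_{j+1}$ be the first $n$ found. With $(Y_0,Y_1)$ effectively inseparable, let $T$ consist of $\mathsf J$ and the following sentences, as far as the $n_j$ are defined:

$$\neg\theta_k\quad(n_j<k<n_{j+1}),\qquad\theta_{n_j}\quad(j\in Y_0),\qquad\neg\theta_{n_j}\quad(j\in Y_1).$$

Whichever computations converge, $T$ is consistent by the independence of the $\theta_k$. So $Z$ and $\Phi$ are defined and have the stated properties.

Suppose the search for $n_{j+1}$ fails. By compactness there is a model

$$M\models Z+\{\neg b_k:k>n_j\}+U^{\tau_j}.$$

The $b_k$ generate the Lindenbaum algebra of $Z$, and only finitely many of them hold in $M$. So the complete theory of $M$ is c.e., and hence decidable. Then $\{\varphi:M\models\varphi^{\tau_j}\}$ is a consistent decidable extension of $U$, a contradiction.

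Thus all the $n_j$ are defined. Since $Z\vdash\neg b_k$ for $n_j<k<n_{j+1}$, every $Z+U^{\tau_j}$ is inconsistent. So $Z$ does not tolerate $U$. The map $j\mapsto b_{n_j}$ shows that $Z$ is EI, and hence EU. A finitely axiomatized EU theory is EHU [TMR].

Finally, let $U$ be EHU. Then $U\oplus Z$ is EHU [V, §3.3]. It is interpretable in $U$, and hence laxly interpretable in $U$. Extend $U\oplus Z$ by $\neg P$ and by axioms saying that all relations of the signature of $U$ are empty. The result is a consistent definitional extension of $Z$, so it does not tolerate $U$. Hence $U\oplus Z$ does not laxly interpret $U$, and $U$ is not minimal. ∎
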